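\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\id{\mathrm{id}}
\def\Loc{\mathsf{Loc}}
\def\Str{\mathsf{Str}}
\def\Alg{\mathsf{Alg}}
\def\dgAlg{\mathsf{dgAlg}}
\def\DD{\mathsf{D}}
\def\EE{\mathsf{E}}
\def\RR{\mathsf{R}}
\def\Mon{\mathsf{Mon}}
\def\fA{\mathfrak{A}}
\def\fB{\mathfrak{B}}
\def\fC{\mathfrak{C}}
\def\B{\mathrm{B}}
\def\APL{\mathrm{A}_{\mathrm{PL}}}
\def\Ran{\mathrm{Ran}_\pi}
\def\hoRan{\mathrm{hoRan}_\pi}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Strictifying the time-slice axiom for quantum field theories\\ on categories fibered in groupoids}
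\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Benini and Schenkel gave sufficient conditions for the (homotopy) right Kan extensions of quantum field theories along a category fibered in groupoids to satisfy the time-slice axiom (up to homotopy). We give necessary and sufficient conditions. Under these conditions, and in characteristic zero, we show that the homotopy Kan extension is quasi-isomorphic to a theory in which functoriality, causality and the time-slice axiom all hold strictly. The proof rests on the fact, established here in every dimension, that the $\infty$-categorical localization of the category of spacetimes at the Cauchy morphisms is an ordinary category. In contrast, in every dimension $m\geq 3$ we construct a locally covariant theory whose homotopy time-slice axiom cannot be strictified. In these dimensions this answers a question of Benini, Carmona and Schenkel in the negative.
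\end{abstract}

\tableofcontents

\section{Introduction and summary}
Locally covariant quantum field theory \cite{BFV} describes observables by a functor from the category $\Loc$ of globally hyperbolic spacetimes to algebras. Many theories also depend on a background structure, for instance a spin structure or a connection. Benini and Schenkel \cite{BS} encode such structures in a category fibered in groupoids $\pi:\Str\to\Loc$. From a theory $\fA$ on $\Str$ they construct the right Kan extension $\Ran\fA$ and its differential graded refinement $\hoRan\fA$, both defined on $\Loc$. They prove that $\Ran\fA$ is causal, and that it satisfies the time-slice axiom if $\pi$ is \emph{Cauchy flabby} \cite[Theorem 4.3]{BS}. For the homotopy Kan extension they obtain causality up to homotopy and, if $\pi$ is \emph{strongly Cauchy flabby}, the time-slice axiom up to homotopy \cite[Theorems 6.4 and 6.8]{BS}. This leaves two questions. Which fibered categories give the time-slice axiom? And can the homotopies be removed?

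For causality, the second question was settled in characteristic zero by Benini, Schenkel and Woike \cite{BSWh}, who made the homotopies coherent and then rectified them. For the time-slice axiom, strictification theorems are known for the relative Cauchy evolution \cite{BFS,BCS}, on a fixed spacetime \cite{BCS,BCGS,ACP}, for two-dimensional conformal theories, and on $\Loc$ in dimension one \cite{BCS}. Benini, Carmona and Schenkel \cite[Section 1]{BCS} leave open whether there is such a theorem on $\Loc$ in dimension $m\geq2$. We know of no later result on this problem.

We answer both questions about Kan extensions. The answer to the first involves the \emph{null} gauge transformations, which are those that act trivially in every theory on $\Str$. The ordinary Kan extensions satisfy the time-slice axiom exactly when $\pi$ becomes strongly Cauchy flabby after dividing by null transformations. For the homotopy Kan extensions one needs in addition that the homology of the null groups is invariant under Cauchy morphisms (Theorem \ref{theo:criterion}). For example, principal bundles meet the first condition, although they are in general not Cauchy flabby. Our main result, Theorem \ref{theo:main}, states that in characteristic zero the second condition is also equivalent to the existence of quasi-isomorphic models of the homotopy Kan extensions that are strictly functorial, are strictly causal and send Cauchy morphisms to isomorphisms. It applies in particular under the hypothesis of \cite[Theorem 6.8]{BS}.

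The geometric input is Theorem \ref{theo:loc}: inverting the Cauchy morphisms of $\Loc$ in the $\infty$-categorical sense creates no higher homotopies. We prove this by developing a spacetime alternately into the future and into the past, in all possible ways at once. The gluing arguments are modeled on the construction of maximal Cauchy developments \cite{CBG,Sbierski}.

One might now expect that \emph{every} differential graded theory on $\Loc$ with the homotopy time-slice axiom can be strictified. Theorem \ref{theo:counter} disproves this for all $m\geq3$. We find four morphisms into Minkowski spacetime in the localized category which are causally disjoint in pairs, but not simultaneously. We then turn them into a theory using loop spaces of polyhedral products, where the difference between pairwise and joint commutativity is a familiar phenomenon \cite{PRV,Dob}. For $m=2$ our first three theorems hold, but the strictification of arbitrary theories remains open.

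The paper is organized as follows. Section \ref{sec:setup} fixes notation and collects some Lorentzian geometry. Section \ref{sec:criterion} contains the time-slice criteria. The localization theorem is proven in Section \ref{sec:loc} and applied to homotopy Kan extensions in Section \ref{sec:strict}. The counterexample is constructed in Section \ref{sec:counter}, which is independent of Sections \ref{sec:criterion}--\ref{sec:strict}.

\section{Setup}\label{sec:setup}
Fix a field $\bbK$ and a dimension $m\geq2$. A \emph{spacetime} is an oriented, time-oriented and globally hyperbolic Lorentzian $m$-manifold, not necessarily connected. A \emph{region} is a causally convex open subset. The morphisms of $\Loc$ are the isometries onto regions that preserve both orientations; we often write them as inclusions. A region, or a morphism onto it, is \emph{Cauchy} if it contains a Cauchy surface. We write $W$ for the Cauchy morphisms and
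\[
L:\Loc\longrightarrow\DD:=\Loc[W^{-1}]
\]
for the ordinary localization. We replace $\Loc$ by an equivalent small category and assume that $\Str$ is small. Our theorems also hold if spacetimes are required to be connected, see Remark \ref{rem:connected}. The nerve of a category is denoted by $\B$, and $\dgAlg$ is the category of unital $\bbZ$-graded differential algebras over $\bbK$, with differentials of degree $+1$.

\begin{defi}
A \emph{dg theory} is a functor $\Loc\to\dgAlg$ for which the images of causally disjoint morphisms graded commute. A functor $\Loc\to\dgAlg$ satisfies the \emph{strict} (resp.\ \emph{homotopy}) \emph{time-slice axiom} if it sends $W$ to isomorphisms (resp.\ quasi-isomorphisms). It is \emph{strictifiable} if a zigzag of natural quasi-isomorphisms connects it to a dg theory with the strict time-slice axiom.
\end{defi}

Let $\pi:\Str\to\Loc$ be a category fibered in groupoids. A morphism of $\Str$ is called Cauchy if its projection is. As in \cite{BS}, a \emph{theory on $\pi$} is a functor $\fA:\Str\to\Alg$ to non-zero unital algebras which sends all morphisms to injections (isotony), sends Cauchy morphisms to isomorphisms (time-slice), and for which morphisms with causally disjoint projections have commuting images (causality).

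The homotopy right Kan extension is the normalized cochain algebra
\[
\hoRan\fA(M)=C^\bullet(M\downarrow\pi;\fA),
\]
and $H^0\hoRan\fA=\Ran\fA$. The inclusion $\pi^{-1}(M)\to M\downarrow\pi$ is homotopy initial \cite[Theorem 5.3 and its proof]{BS}. Write $G(S)$ for the automorphism group of $S$ in its fiber. Then
\begin{equation}\label{eq:coh}
H^n\big(\hoRan\fA(M)\big)\cong\prod_{[S]\in\pi_0\pi^{-1}(M)}H^n\big(G(S);\fA(S)\big).
\end{equation}
A morphism $w:S\to S'$ induces $w^*:G(S')\to G(S)$ by $w\circ w^*g=g\circ w$. The maps $w^*$ and $\fA(w)$ describe the functoriality of \eqref{eq:coh}.

We shall use standard causality theory \cite{ONeill} and the existence of smooth spacelike Cauchy surfaces \cite{BeSa}. A \emph{past region} is an open set $V$ with $I^-(V)\subseteq V$, and \emph{future regions} are defined dually. We record three facts.
\begin{itemize}
\item[(L1)] Local isometries into a Hausdorff manifold agree if they agree on an open set that meets every component of their domain.
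\item[(L2)] Let $N$ be a globally hyperbolic open subset of a Hausdorff time-oriented Lorentzian manifold $M$. Suppose that every inextendible timelike curve in $M$ meets $N$ in a non-empty interval. Then $M$ is globally hyperbolic and $N$ is Cauchy. Indeed, the part of such a curve in $N$ is inextendible in $N$.
\item[(L3)] Let $N\subseteq M$ be a past Cauchy region. If $V$ is a past region, or a future region containing $M\setminus N$, then $V\cap N$ is Cauchy in $V$. Indeed, an inextendible timelike curve in $M$ meets $N$ in a non-empty initial segment. If it meets $V$, it does so in an initial segment in the first case, and in a final segment containing the rest of the curve in the second. In both cases the two open segments overlap.
\end{itemize}
The next lemma is a variant of \cite[Lemma 3.3]{Sbierski}.

\begin{lem}\label{lem:embed}
A local isometry $\phi:M\to X$ of spacetimes whose restriction to a Cauchy region $N$ is a $\Loc$-morphism is itself a $\Loc$-morphism.
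\end{lem}
\begin{proof}
Choose a spacelike Cauchy surface $\Sigma\subseteq N$. Then $\phi(\Sigma)$ is acausal in $X$. Let $\gamma$ be an inextendible causal curve in $X$ through $\phi(p)$ and $\phi(p')$. Its maximal lifts through $p$ and through $p'$ are inextendible in $M$, so both meet $\Sigma$. They do so at the unique parameter where $\gamma$ meets $\phi(\Sigma)$, and at the same point, since $\phi|_\Sigma$ is injective. Hence the lifts coincide. It follows that $\phi$ is injective with causally convex image.
\end{proof}

\begin{lem}\label{lem:glue}
Let $T\subseteq M$ be a region with $M=I^-(T)$, and let $T\subseteq T'$ be a past Cauchy region. Then $M'=M\cup_TT'$ is a spacetime. It contains $M$ as a past Cauchy region and $T'$ as a future region, and $M'=I^-(T')$.
\end{lem}
\begin{proof}
If $M'$ were not Hausdorff, a sequence $p_n\in T$ would converge both to some $p\in M\setminus T$ and to some $p'\in T'\setminus T$. Choose $u,v\in T$ with $p\ll u$ in $M$ and $v\ll p'$ in $T'$. As $T$ is causally convex in $M$ and in $T'$, almost all $p_n$ lie in the compact set $J^+_T(v)\cap J^-_T(u)$. This contradicts $p\notin T$.

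Since $T$ is a future region of $M$, a future-directed timelike curve cannot leave $T'$. Likewise a past-directed one cannot leave $M$. An inextendible timelike curve which meets $T'$ also meets $T\subseteq M$. Now apply (L2).
\end{proof}

\section{Time-slice criteria}\label{sec:criterion}
Invert the Cauchy morphisms of $\Str$, and then divide by the smallest congruence for which all morphisms become monomorphisms. This congruence exists because the property is stable under intersections. Call the resulting category $\Mon$. By isotony and time-slice, every theory on $\pi$ factors through $\Mon$.

\begin{defi}
The group $G_0(S)$ of \emph{null gauge transformations} is the kernel of $G(S)\to\mathrm{Aut}_{\Mon}(S)$. We consider the following conditions on $\pi$.
\begin{itemize}
\item[(C1)] Pullback along every Cauchy morphism of $\Loc$ is bijective on isomorphism classes.
\item[(C2)] For every Cauchy morphism $w:S\to S'$, the map $w^*:G(S')\to G(S)/G_0(S)$ is surjective.
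\item[(C3)] For every Cauchy morphism $w:S\to S'$, the map $w^*:G_0(S')\to G_0(S)$ induces an isomorphism on group homology $H_\bullet(-;\bbK)$.
\end{itemize}
\end{defi}

A Cauchy morphism $w$ is invertible in $\Mon$, so $g$ is null if and only if $w^*g$ is null. In particular, a gauge transformation that is trivial over some Cauchy region is null. Cauchy flabbiness means that the pullback functors along Cauchy morphisms are full and essentially surjective, which implies (C1) and (C2). Strong Cauchy flabbiness means that they are equivalences, which implies all three conditions.

\begin{theo}\label{theo:criterion}
Let $\pi:\Str\to\Loc$ be a category fibered in groupoids.
\begin{itemize}
\item[a)] $\Ran\fA$ satisfies the time-slice axiom for every theory $\fA$ on $\pi$ if and only if (C1) and (C2) hold.
\item[b)] $\hoRan\fA$ satisfies the homotopy time-slice axiom for every theory $\fA$ on $\pi$ if and only if (C1), (C2) and (C3) hold.
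\end{itemize}
\end{theo}
\begin{proof}
Applying \eqref{eq:coh} in degree $0$ to the constant theory $\bbK$ shows that (C1) is necessary in both parts, so assume it. The map that a Cauchy morphism induces on \eqref{eq:coh} is then a product of restriction maps
\begin{equation}\label{eq:res}
H^n(G(S);V)\longrightarrow H^n(G(S');V)
\end{equation}
along Cauchy morphisms $w:S\to S'$. Here $V=\fA(S)$ is a representation of $Q:=G(S)/G_0(S)$.

We claim that every representation $V$ of $Q$ is a direct summand of some $\fA(S)$. Define $\fA$ as the square-zero extension
\[
\fA(-):=\bbK\oplus\big(\bbK[\Mon(S,-)]\otimes_{\bbK[Q]}V\big).
\]
It is commutative, hence causal, and it inverts Cauchy morphisms. Every morphism $S_1\to S_2$ induces an injection of right $Q$-sets $\Mon(S,S_1)\to\Mon(S,S_2)$. This injection splits after linearization, which gives isotony. Both $Q\subseteq\Mon(S,S)$ and its complement are stable under left and right multiplication by $Q$. This proves the claim. Taking $V=\bbK[Q]$ also shows that the null transformations are exactly those acting trivially in all theories.

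It remains to decide when \eqref{eq:res} is bijective for all $V$, either for $n=0$ or for all $n$. Take $V=\mathrm{Map}(Q,\bbK)$. Bijectivity for $n=0$ forces (C2). Given (C2), we have $G(S')/G_0(S')\cong Q$, and Shapiro's lemma identifies \eqref{eq:res} with $H^n(G_0(S);\bbK)\to H^n(G_0(S');\bbK)$. Hence bijectivity for all $n$ forces (C3).

Conversely, (C2) gives bijectivity for $n=0$ and all $V$. If (C3) holds as well, $w^*$ induces an isomorphism of the Lyndon--Hochschild--Serre spectral sequences
\[
H^p\big(Q;\mathrm{Hom}(H_q(G_0;\bbK),V)\big)\Longrightarrow H^{p+q}(G;V).\qedhere
\]
\end{proof}

\begin{ex}
Principal bundles with a structure group of positive dimension are not Cauchy flabby \cite[Example 4.6]{BS}. Nevertheless they satisfy (C1) and (C2), so their right Kan extensions always obey the time-slice axiom. Condition (C1) holds because Cauchy morphisms are homotopy equivalences.

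For (C2), let $M\subseteq M'$ be Cauchy and let $P$ be a bundle on $M'$. Write $M'\cong\bbR\times\Sigma$ with timelike lines and $\{0\}\times\Sigma\subseteq M$, and identify $P\cong\bbR\times P|_\Sigma$. Choose a smooth $\rho:M'\to[0,1]$ which vanishes outside $M$ and equals $1$ on the slab between two Cauchy surfaces of $M$, one in the chronological future of the other. The map $(t,x)\mapsto(\rho(t,x)\,t,x)$ takes $M'$ into $M$. Pulling back a gauge transformation $g$ over $M$ along it gives one over $M'$ that agrees with $g$ on the slab, hence modulo $G_0$.

For $U(1)$ and $\bbK$ of characteristic zero, (C3) fails already for $H_1$, because the kernel of $w^*$ can contain elements of infinite order.
\end{ex}

\begin{ex}
Let the fiber over $M$ have one object, with automorphisms all maps of sets $M\to\bbZ/2$. This is not strongly Cauchy flabby. Every such map is a sum of two maps which each vanish on a Cauchy region, so $G_0=G$. Abelian torsion groups are rationally acyclic. Hence (C1)--(C3) hold in characteristic zero.
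\end{ex}

\section{Localization at Cauchy morphisms}\label{sec:loc}
We work in the $\infty$-category of presheaves of spaces on $\Loc$, with Yoneda embedding $y$; see \cite{Cisinski} for background. A presheaf is \emph{local} if it inverts $W$. A map is a \emph{local equivalence} if the reflection onto local presheaves inverts it. The reflection of $y(X)$ is the presheaf of mapping spaces into $X$ in the $\infty$-categorical localization of $\Loc$ at $W$. Our goal is to show that it is a presheaf of sets.

\begin{defi}
A presheaf of sets $P$ on $\Loc$ is \emph{tame} if it has the following properties.
\begin{itemize}
\item[(T1)] Restriction along every Cauchy morphism is injective.
\item[(T2)] If $M$ is the union of regions $N_1$ and $N_2$ with $N_1\cap N_2$ Cauchy in $M$, then sections over $N_1$ and $N_2$ that agree on $N_1\cap N_2$ glue to a section over $M$.
\end{itemize}
\end{defi}

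This notion is invariant under time reversal. Representable presheaves are tame by (L1) and Lemma \ref{lem:embed}.

Let $P$ be tame. Consider the category of triples $(M,N,x)$, where $N\subseteq M$ is a past Cauchy region and $x\in P(N)$. Its morphisms are the $\Loc$-morphisms $M\to M'$ which map $N$ into $N'$ and pull $x'$ back to $x$. Define the \emph{future development}
\[
P^+:=\hocolim_{(M,N,x)}\,y(M).
\]
The functor $(M,N,x)\mapsto(N,x)$ to the category of elements of $P$ has the left adjoint $(N,x)\mapsto(N,N,x)$, so it is homotopy final. Hence $\hocolim y(N)\simeq P$. The maps $y(N)\to y(M)$ therefore assemble into a local equivalence
\begin{equation}\label{eq:unit}
P\longrightarrow P^+.
\end{equation}

We now describe $P^+(T)$. A \emph{hull} of $T$ is a morphism $T\to M$ with $M=I^-(T)$. The subhulls of $M$ are the future regions containing $T$, and they are closed under finite intersections. By (L1) there is at most one morphism between two hulls. Identify points of two hulls if they correspond under an isomorphism of subhulls. This is an equivalence relation, and it is trivial on each hull. The quotient is a possibly non-Hausdorff Lorentzian manifold $\mathcal H_T$. Every hull is an open subset of $\mathcal H_T$, the intersection of two hulls is a subhull of both, and morphisms of hulls are inclusions.

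The space $P^+(T)$ is the nerve of the category of triples $(M,N,x)$ together with a morphism $T\to M$. By (L3), intersecting with $I^-(T)$ defines a right adjoint to the inclusion of the full subcategory where $M$ is a hull. Put $C=M\setminus N$. We obtain $P^+(T)\simeq\B\RR(T)$, where $\RR(T)$ is the poset of triples $(M,C,x)$ such that $M\subseteq\mathcal H_T$ is a hull, $M\setminus C$ is a past Cauchy region of $M$, and $x\in P(M\setminus C)$. Its order is
\begin{equation}\label{eq:order}
(M',C',x')\leq(M,C,x)\quad\Longleftrightarrow\quad M'\subseteq M,\quad C'\supseteq C,\quad x'=x|_{M'\setminus C'}.
\end{equation}
Here only the inclusion $C\subseteq M'$ needs justification. Given $c\in C$, take an inextendible timelike curve in $M$ through $c$ and a point of $T$. It meets $M'\setminus C'\subseteq M\setminus C$, necessarily in the past of $c$. So $c$ lies in the future region $M'$.

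There are two elementary \emph{reductions} of an element $(M,C,x)$:
\begin{itemize}
\item[(E)] \emph{extend} it to an element $(M,C',x')$, where $C'\subseteq C$ and $x'$ extends $x$;
\item[(S)] \emph{shrink} it to $(M',C,x|_{M'\setminus C})$, where $M'$ is a subhull containing $C$.
\end{itemize}
The latter is an element of $\RR(T)$ by (L3). The result of finitely many reductions is called a \emph{reduct}. Note that (E) goes up and (S) goes down in the order \eqref{eq:order}. The next proof uses descending links, as in combinatorial Morse theory \cite{BB}.

\begin{lem}\label{lem:discrete}
Each component of $\B\RR(T)$ is contractible, and any two elements in the same component have a common reduct.
\end{lem}
\begin{proof}
Let $\mathcal F$ be a finite family of subsets of $\mathcal H_T$ that is closed under intersections. Let $\RR_{\mathcal F}$ be the subposet of elements with $M,C\in\mathcal F$. Since $\RR(T)$ is the directed union of these subposets, it suffices to prove the statement for $\RR_{\mathcal F}$.

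Call $(M,C)$ the \emph{type} of $(M,C,x)$. Order the finitely many types linearly, refining componentwise inclusion. A proper reduction leads to an earlier type, and distinct elements of the same type are incomparable. We build $\RR_{\mathcal F}$ one type at a time. Adding $v=(M,C,x)$ attaches a cone on the join of the nerves of the posets $U$ and $D$ of earlier elements above and below $v$, respectively.

If $v'=(M',C',x')\in U$, then $C'\neq C$, since otherwise its type would be later than that of $v$. The monotone map
\[
v'\longmapsto(M,C',x'|_{M\setminus C'})\leq v'
\]
therefore deformation retracts $U$ onto the poset of proper extensions of $v$ in $\RR_{\mathcal F}$. Extensions to $M\setminus C'$ and to $M\setminus C''$ agree on the overlap by (T1), and they glue to $M\setminus(C'\cap C'')$ by (T2). So this poset is empty or directed.

Similarly, if $v'\in D$, then $M'\neq M$. The monotone map
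\[
v'\longmapsto(M',C,x|_{M'\setminus C})\geq v'
\]
deformation retracts $D$ onto the poset of proper shrinkings of $v$ in $\RR_{\mathcal F}$. This poset is empty or codirected, by intersecting subhulls.

Thus the join is contractible, unless $v$ has no proper reduction in $\RR_{\mathcal F}$, in which case the join is empty. By induction, every component of $\B\RR_{\mathcal F}$ is contractible and contains exactly one such irreducible element. Every element of the component reduces to it.
\end{proof}

From now on we regard $P^+$ as the presheaf of sets $T\mapsto\pi_0\B\RR(T)$.

\begin{lem}\label{lem:pastlocal}
$P^+$ inverts the inclusion of every past Cauchy region $T\subseteq T'$.
\end{lem}
\begin{proof}
Restriction is induced by the monotone map $\rho:\RR(T')\to\RR(T)$ that intersects with $I^-(T)$. By Lemma \ref{lem:glue}, replacing $M$ by $M\cup_TT'$ while keeping $N$ and $x$ defines a monotone map $\sigma:\RR(T)\to\RR(T')$ with $\rho\sigma=\id$.

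Let $M'$ be a hull of $T'$ and put $M=I^-_{M'}(T)$. Then $M\cap T'=T$, since $T$ is a past region of the region $T'$. Moreover $M\cup T'=M'$, since a past-inextendible timelike curve starting in $T'$ enters $T$ before it can leave $T'$. Hence $M'=M\cup_TT'$ and $\sigma\rho\leq\id$. So $\rho$ is bijective on components.
\end{proof}

\begin{lem}\label{lem:tame}
$P^+$ is tame.
\end{lem}
\begin{proof}
Every Cauchy region $N\subseteq M$ is a past Cauchy region of the future Cauchy region $I^+(N)$. By Lemma \ref{lem:pastlocal}, it therefore suffices to prove (T1) for future Cauchy regions. Given (T1), the same lemma lets us assume in (T2) that both regions are future regions.

Let $T_0\subseteq T$ be a future Cauchy region. Then $T$ is a hull of $T_0$, and the hulls of $T$ are the hulls of $T_0$ that contain $T$. Thus $\RR(T)$ is a subposet of $\RR(T_0)$, and the inclusion induces the restriction map. We take unions in $\mathcal H_{T_0}$ and claim the following.
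\begin{itemize}
\item[$(*)$] If $u=(M,C,x)$ is a reduct in $\RR(T_0)$ of some $v\in\RR(T)$, then $x$ has a unique extension $x^T$ to $(M\cup T)\setminus C$. The triple $u^T:=(M\cup T,C,x^T)$ belongs to $\RR(T)$ and is a reduct of $v$ there.
\end{itemize}
The set $M\cup T$ is a subhull of the hull underlying $v$, and $M$ is Cauchy in it because $T_0$ is Cauchy in $T$. So uniqueness follows from (T1). For the rest we use induction on the number of reductions, starting from $u=v$. Shrinking $u$ to $M'$ corresponds to shrinking $u^T$ to $M'\cup T$.

Suppose instead that $u$ is extended to $(M,C',x')$. The set $C'$ is closed in $C$, hence in $M\cup T$, and it contains its own future. So $(M\cup T)\setminus C'$ is a past Cauchy region. It is covered by the domains of $x^T$ and $x'$, and these sections agree on the intersection $M\setminus C$ of their domains, which is Cauchy. By (T2) they glue to the required extension of $u^T$. This proves $(*)$.

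If $v,v'\in\RR(T)$ lie in the same component of $\RR(T_0)$, they have a common reduct $u$ by Lemma \ref{lem:discrete}. Then $u^T$ is a common reduct in $\RR(T)$. This proves (T1).

Now let $T=T_1\cup T_2$ with future regions $T_i$, such that $T_0=T_1\cap T_2$ is Cauchy. Let $v_i\in\RR(T_i)$ have the same class in $P^+(T_0)$, and let $u=(M,C,x)$ be a common reduct in $\RR(T_0)$. By $(*)$, both $M\cup T_1$ and $M\cup T_2$ are hulls. Any two points of $M\cup T$ lie in one of the Hausdorff open sets $M\cup T_1$, $M\cup T_2$ and $T$. Hence $M\cup T$ is Hausdorff. Both $M$ and $T$ are future regions of it, and an inextendible timelike curve which meets $T$ also meets $T_0\subseteq M$. By (L2), $M\cup T$ is a hull of $T$ in which $M$ is Cauchy.

The set $C$ is closed in both $M\cup T_i$, so $(M\cup T)\setminus C$ is a past Cauchy region. The sections $x^{T_1}$ and $x^{T_2}$ agree on the intersection $M\setminus C$ of their domains, so they glue by (T2). We obtain an element of $\RR(T)$ which shrinks to $u^{T_i}$ in $\RR(T_i)$. Its class restricts to the classes of $v_1$ and $v_2$.
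\end{proof}

\begin{theo}\label{theo:loc}
In every dimension, $L:\Loc\to\DD$ exhibits the ordinary category $\DD$ as the $\infty$-categorical localization of $\Loc$ at the Cauchy morphisms.
\end{theo}
\begin{proof}
Let $P\mapsto P^-$ be the time reverse of $P\mapsto P^+$. For a spacetime $X$, consider
\[
y(X)\longrightarrow y(X)^+\longrightarrow y(X)^{+-}\longrightarrow y(X)^{+-+}\longrightarrow\cdots.
\]
By Lemmas \ref{lem:discrete} and \ref{lem:tame}, all terms are tame presheaves of sets. By \eqref{eq:unit}, all arrows are local equivalences. The homotopy colimit is thus a presheaf of sets that is locally equivalent to $y(X)$. By Lemma \ref{lem:pastlocal} and its time reverse, it inverts the inclusions of past and of future Cauchy regions. These generate $W$, so it is local.

Hence the reflection of $y(X)$ is a presheaf of sets. All mapping spaces of the $\infty$-categorical localization are therefore discrete, and it coincides with its homotopy category $\DD$.
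\end{proof}

\section{Strictification of the homotopy Kan extension}\label{sec:strict}
In this section $\bbK$ has characteristic zero. We use Sullivan's polynomial forms with local coefficients. Let $\mathcal R_\bullet$ be a simplicial dg algebra, and let $\mathcal A$ be a local system of algebras on a simplicial set $Y$. For a simplex $\sigma$, write $\mathcal A_\sigma$ for the algebra of parallel sections over $\sigma$. Let $\mathcal R(Y;\mathcal A)$ be the dg algebra of families
\[
\omega(\sigma)\in\mathcal R_n\otimes\mathcal A_\sigma,\qquad \sigma\in Y_n,
\]
that are compatible with the simplicial operators.

For $\mathcal R_n=C^\bullet(\Delta^n)$ this is the normalized cochain algebra. For the graded commutative algebras of polynomial forms on $\Delta^n$ we denote it by $\APL(Y;\mathcal A)$. These two simplicial dg algebras and their tensor product have cohomology $\bbK$ in each simplicial degree, and their restriction maps to the boundary of a simplex are surjective \cite[Section 10]{FHT}. The usual induction over skeleta then gives natural quasi-isomorphisms of dg algebras
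\begin{equation}\label{eq:derham}
C^\bullet(Y;\mathcal A)\longrightarrow(C^\bullet\otimes\APL)(Y;\mathcal A)\longleftarrow\APL(Y;\mathcal A).
\end{equation}

\begin{theo}\label{theo:main}
For a category fibered in groupoids $\pi:\Str\to\Loc$, the following are equivalent.
\begin{itemize}
\item[(i)] Conditions (C1), (C2) and (C3) hold.
\item[(ii)] For every theory $\fA$ on $\pi$, $\hoRan\fA$ satisfies the homotopy time-slice axiom.
\item[(iii)] For every theory $\fA$ on $\pi$, $\hoRan\fA$ is strictifiable.
\end{itemize}
In particular, (iii) holds whenever $\pi$ is strongly Cauchy flabby.
\end{theo}
\begin{proof}
Clearly (iii) implies (ii), and (ii) is equivalent to (i) by Theorem \ref{theo:criterion}. Assume (i) and let $\fA$ be a theory on $\pi$.

\emph{Descent to $\DD$.} Identify parallel morphisms of $\Str$ if they have the same images in $\Loc$ and in $\Mon$. The quotient $\overline{\Str}$ is again fibered in groupoids over $\Loc$: cartesian factorizations exist because they exist in $\Str$, and they are unique because the morphisms of $\Mon$ are monic. Its fibers have the same isomorphism classes as before, and automorphism groups $G(S)/G_0(S)$. By (C1) and (C2), pullback along Cauchy morphisms is an equivalence.

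By Theorem \ref{theo:loc}, the pseudo-functor of fibers therefore factors through $L$, up to equivalence. Since pseudo-functors can be rectified, we obtain a strict functor $F:\DD^{\mathrm{op}}\to\mathsf{Grpd}$ and an equivalence $\overline{\Str}\simeq\EE$ over $\Loc$. Here $\EE\to\Loc$ and $\EE'\to\DD$ denote the Grothendieck constructions of $FL$ and $F$. We write
\[
\Str\stackrel{q}{\longrightarrow}\EE\stackrel{\lambda}{\longrightarrow}\EE'
\]
for the resulting functors.

Presheaves of spaces on $\EE'$ are the same as presheaves on $\DD$ over $F$. By Theorem \ref{theo:loc} these are the local presheaves on $\Loc$ over $FL$, that is, the presheaves on $\EE$ which invert Cauchy morphisms. Since $\lambda$ is bijective on objects, it is the $\infty$-categorical localization at these morphisms. In particular, after replacing $\fA$ by an isomorphic theory, we have $\fA=\fA'\lambda q$ for a functor $\fA':\EE'\to\Alg$. Moreover $\fA'\lambda$ is causal.

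\emph{The strict model.} Put
\[
Y_0(M):=\B(M\downarrow\pi),\qquad Y(M):=\B(M\downarrow L\pi).
\]
The assignment $(S,h)\mapsto F(h)(qS)$ defines maps $Y_0(M)\to Y(M)\to\B F(M)$. They are strictly natural, the first on $\Loc$ and the second on $\DD$. Restricting $\fA'$ to $F(M)$ gives local systems on all three simplicial sets. Define
\[
\fB(M):=\APL\big(Y(M);\fA'\big).
\]
A $\DD$-morphism $f:M\to M'$ acts by pulling back forms along $Y(M')\to Y(M)$ and applying $\fA'$ to the canonical morphisms $F(f)(e)\to e$. This makes $\fB$ a functor on $\DD$. Hence its restriction to $\Loc$ satisfies the strict time-slice axiom.

Let $f_i:M_i\to M$, $i=1,2$, be causally disjoint. Consider a simplex of $Y(M)$ with a vertex over $e\in F(M)$. On this simplex, forms in the image of $\fB(f_i)$ take values in the image of $\fA'(F(f_i)(e))\to\fA'(e)$. These two subalgebras commute, and polynomial forms are graded commutative. So $\fB$ is a dg theory.

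\emph{Comparison.} In view of \eqref{eq:derham}, it remains to prove that the natural maps of dg algebras
\begin{equation}\label{eq:compare}
C^\bullet(Y(M);\fA')\longrightarrow C^\bullet(Y_0(M);\fA')\longrightarrow\hoRan\fA(M)
\end{equation}
are quasi-isomorphisms. The second map is induced by the coefficient maps $\fA'(F(h)(qS))\to\fA'(qS)=\fA(S)$. These are identities on the homotopy initial subcategory $\pi^{-1}(M)$, so the second map is a quasi-isomorphism.

The homotopy fibers of $Y_0(M)$ and $Y(M)$ over $e\in F(M)$ are
\[
\Phi(e)=\B(e\downarrow q)\simeq\hocolim_{S\in\Str}\EE(e,qS),\qquad
\Phi'(e)=\B(e\downarrow\lambda q)\simeq\hocolim_{S\in\Str}\EE'(e,\lambda qS).
\]
The homotopy left Kan extension $\lambda_!$ preserves homotopy colimits and representables. Hence $\Phi'\simeq\lambda_!\Phi$, and the map between the fibers is the unit of the adjunction.

Since $\B\pi^{-1}(M)\simeq Y_0(M)$, the space $\Phi(qS)$ is the homotopy fiber of $\B G(S)\to\B(G(S)/G_0(S))$, namely $\B G_0(S)$. A morphism $w$ acts on it by $\B w^*$. By (C3), the presheaf of chain complexes $C_\bullet(\Phi;\bbK)$ thus inverts Cauchy morphisms. As $\lambda$ is a localization, the unit
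\[
C_\bullet(\Phi;\bbK)\longrightarrow\lambda^*\lambda_!C_\bullet(\Phi;\bbK)\simeq \lambda^*C_\bullet(\Phi';\bbK)
\]
is a quasi-isomorphism. So $Y_0(M)\to Y(M)$ is a $\bbK$-homology isomorphism on every homotopy fiber over $\B F(M)$. The coefficients $\fA'$ come from the base, and the Serre spectral sequence shows that the first map in \eqref{eq:compare} is a quasi-isomorphism.
\end{proof}

\begin{rem}
If $\pi$ is strongly Cauchy flabby, we may take $\Str$ itself in place of $\overline{\Str}$. Then $\Phi$ and $\Phi'$ are contractible, and $\APL(\B F(M);\fA')$ is a smaller strict model.
\end{rem}

\section{A theory that cannot be strictified}\label{sec:counter}
Let $m\geq3$, and let $X=\bbR\times\mathbb C\times\bbR^{m-3}$ be Minkowski spacetime, with time coordinate $t$. Indices $j,k$ are taken in $\bbZ/4$. The sign $\pm$ attached to an index means $+$ if the index is even and $-$ if it is odd.

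Let $s_j\in\mathbb C$ be the vertices of a unit square, with $s_{j+1}-s_j=e_j:=\mathrm i^j$. Put $t_j=0$ for even $j$ and $t_j=1$ for odd $j$. The points $q_j=(t_j,s_j,0)$ form a closed null quadrilateral. Define the half-open arcs
\[
A_j:=\big\{(t_j,\alpha_j(\theta),0):0<\theta\leq\tfrac1{20}\big\},\qquad
\alpha_j(\theta):=s_{j+1}-e_j\cos\theta-e_{j+1}\sin\theta.
\]
Their closures are $\bar A_j=A_j\cup\{q_j\}$. We have
\[
\alpha_{j+1}(\varphi)-\alpha_j(\theta)=e_j(\cos\theta+\sin\varphi)+e_{j+1}(\sin\theta+1-\cos\varphi).
\]
This vector has length $1$ if $\varphi=0$, and length greater than $1$ if $\varphi>0$. Thus every point of $A_j$ is null related to $q_{j+1}$, while $A_{j+1}$ is causally disjoint from $\bar A_j$.

Choose a connected open neighborhood of $A_j$ in the hyperplane $t=t_j$ which lies within distance $\frac1{10}$ of $q_j$ and is causally disjoint from $\bar A_{j-1}$. Let $V_j$ be its Cauchy development. Define the connected regions
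\[
T_j:=V_j\cap I^\pm(A_j),\qquad N_j:=X\setminus J^\pm(\bar A_j).
\]
The region $N_j$ is Cauchy.

Let $X_j$ be $X$ with its metric multiplied by a smooth positive function that equals $1$ outside $I^\pm(A_j)$. We require that $X_j$ is not flat on any neighborhood of any point of $A_j$. To arrange this, add up rapidly decreasing non-flat bumps, supported in disjoint balls in $I^\pm(A_j)$ that accumulate at every point of $A_j$. The causal structure is unchanged. We give $T_j$ the metric of $X_j$.

The zigzag $X_j\supseteq N_j\subseteq X$ defines an isomorphism $\mu_j:X_j\to X$ in $\DD$. Let
\[
f_j:=\mu_j|_{T_j}\in\DD(T_j,X).
\]

\begin{lem}\label{lem:pair}
In every dg theory $\fB$ with the strict time-slice axiom, the images of $\fB(f_j)$ and $\fB(f_k)$ graded commute for $j\neq k$.
\end{lem}
\begin{proof}
We may assume that $k=j+1$ or $k=j+2$. Then $V_k$ is causally disjoint from $\bar A_j$, so $V_k\subseteq N_j$.

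It is also causally disjoint from $T_j$. This is clear for $k=j+2$. For $k=j+1$ and $j$ even, $V_k$ misses $J^+(T_j)\subseteq J^+(A_j)$, and it misses $J^-(T_j)$ by comparing time coordinates. For $j$ odd, reverse time.

The region $V_k\cap N_k$ contains the past or the future half of $V_k$, so it is Cauchy in $V_k$ for both the flat metric and that of $X_k$. Consequently $f_k$ factors in $\DD$ through the inclusion of the flat region $V_k$ into $X$. This inclusion equals $\mu_j|_{V_k}$, because $V_k\subseteq N_j$. So $\mu_j^{-1}f_j$ and $\mu_j^{-1}f_k$ factor through the causally disjoint regions $T_j$ and $V_k$ of $X_j$.
\end{proof}

\begin{lem}\label{lem:joint}
No $\DD$-morphism $T:=T_0\sqcup T_1\sqcup T_2\sqcup T_3\to X$ restricts to $f_0,f_1,f_2,f_3$.
\end{lem}
\begin{proof}
We first construct an invariant. Let $\mathcal G(M)$ be the set of inextendible future-directed timelike geodesics in $M$, parametrized by proper time on arbitrary open intervals. Extension of geodesics makes $\mathcal G$ a functor. It sends all morphisms to injections, by causal convexity, and Cauchy morphisms to bijections. So each $g\in\DD(M,X)$ induces an injection $g_*:\mathcal G(M)\to\mathcal G(X)$ that commutes with shifts of the parameter.

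Fix $a\in A_k$. We say that $a$ \emph{occurs} at $p$ in $(M,g)$ if there are a region $O\ni a$ of $X_k$ and a $\Loc$-morphism $\phi:O\to M$ with
\[
\phi(a)=p,\qquad g\phi=\mu_k|_O\ \text{ in }\DD.
\]
This condition is local around $p$, and it never holds in a flat spacetime. In $X_k$, one half of any timelike geodesic through $a$ lies in $N_k$. Hence $\mu_{k*}$ maps it to the straight line with the same tangent at $a$. It follows from injectivity of $g_*$ that, if $a$ occurs at $p$, then
\begin{equation}\label{eq:occur}
\gamma(s)=p\quad\Longleftrightarrow\quad(g_*\gamma)(s)=a.
\end{equation}
In particular, $a$ occurs at no more than one point of $(M,g)$.

Consider pairs $(g,\nu)$, where $g\in\DD(M,X)$ and $\nu$ assigns to each $\gamma\in\mathcal G(M)$ a right-continuous $\bbZ$-valued function $\nu_\gamma$ on its domain. We require $\nu_\gamma$ to be constant, except for a jump by $+1$ where $\gamma$ passes through an occurrence of $a$. These pairs form a presheaf on $\Loc$. It inverts Cauchy morphisms, so it is a presheaf on $\DD$. Pulling back $(\id_X,0)$ gives a \emph{counter} $\nu^a$ on every $(M,g)$, compatible with restrictions. It vanishes on each region $N_j$ of $(X_j,\mu_j)$, since $\mu_j$ restricts there to the inclusion into $X$.

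Suppose now that $g:T\to X$ restricts to the $f_j$. Represent it by a zigzag
\[
T\longrightarrow M_1\longleftarrow U_1\longrightarrow M_2\longleftarrow\cdots\longleftarrow U_r\longrightarrow M_{r+1}=X
\]
with Cauchy backward arrows. Each of these spacetimes comes with a $\DD$-morphism to $X$. Let $\tau(a)$ be the least $n$ such that $a$ occurs in $M_n$, or $\infty$ if there is none.

Let $\ell\in\mathcal G(X)$ be a straight line with $\ell(0)=a\in A_k$, and suppose that $k$ is odd. The geodesic over $\ell$ in $(X_k,\mu_k)$ lies in $N_k$ for positive parameters, and in $T_k$ for small negative ones. Its counter $\nu^a$ is therefore $0$ on the former and $-1$ on the latter. So $T$ contains a geodesic over $\ell$ on which $\nu^a$ takes the value $-1$. Following it along the zigzag gives a geodesic $\gamma_n$ over $\ell$ in each $M_n$, which is unique by injectivity. The counter is constant along $\gamma_n$ unless $a$ occurs in $M_n$. We conclude:
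\begin{equation}\label{eq:earlier}
\text{if $\nu^a\geq0$ along $\gamma_n$, then $\tau(a)<n$.}
\end{equation}
For even $k$ the value on $T$ is $+1$, and \eqref{eq:earlier} holds with $\nu^a\leq0$ as its hypothesis. Taking $n=r+1$ shows that all $\tau(a)$ are finite.

We claim that for each $c\in A_j$ there is $a\in A_{j+1}$ with $\tau(a)<\tau(c)$. Let $j$ be even; for odd $j$, reverse time and the signs of the counters. Put $n=\tau(c)$, and let $\phi:O\to M_n$ exhibit the occurrence of $c$. Choose $z\in O$ with $z\ll c$. Then $z\in N_j$ and $z\ll q_{j+1}$, so $z\ll a$ for some $a\in A_{j+1}$.

Let $\ell$ be the straight line with $\ell(0)=a$ and $\ell(s)=z$ for some $s<0$. Near $z$, the morphism $\mu_j$ is the inclusion into $X$. Hence $\gamma_n(s)=\phi(z)$, and $\nu^a$ vanishes on $\gamma_n$ at the parameter $s$. By \eqref{eq:occur}, the only possible jump of $\nu^a$ along $\gamma_n$ is at the later parameter $0$, and it is upward. So $\nu^a\geq0$ along $\gamma_n$, and \eqref{eq:earlier} proves the claim.

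Going around the quadrilateral repeatedly now yields an infinite strictly decreasing sequence of positive integers, which is impossible.
\end{proof}

\begin{theo}\label{theo:counter}
Let $m\geq3$ and let $\bbK$ have characteristic zero. There is a dg theory on $\Loc$ which satisfies the homotopy time-slice axiom and is not strictifiable.
\end{theo}
\begin{proof}
\emph{A functor to spaces.} Put $\mathcal V(M):=\bigsqcup_j\DD(T_j,M)$. Call a finite subset of $\mathcal V(M)$ a \emph{face} if its elements are the restrictions of a single $\DD$-morphism from the disjoint union of their domains to $M$. Subsets of faces are faces, and $\DD$-morphisms map faces to faces. Finite disjoint unions preserve Cauchy morphisms, so they descend to $\DD$. Hence the union of the images of faces under mutually causally disjoint $\Loc$-morphisms is again a face. Let
\[
Z(M)\subseteq\bigoplus_{\mathcal V(M)}\bbR/\bbZ
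\]
be the union of the tori spanned by the faces, with the CW topology and base point $0$. The homomorphisms induced by the maps of sets $\mathcal V(M)\to\mathcal V(M')$ make $Z$ a functor from $\DD$ to connected pointed spaces.

\emph{The theory.} Dg theories are the algebras over the colored operad $\mathcal O$ of \cite{BSWo}. An operation of $\mathcal O$ is a tuple of $\Loc$-morphisms $h_i:M_i\to M$ together with a linear order, modulo exchanging neighbors that are causally disjoint.

Define a topological operad $\mathcal E$ with the same colors. An operation is a tuple $(h_i)$ together with non-degenerate closed intervals $I_i\subseteq[0,1]$. The interiors of $I_i$ and $I_{i'}$, for $i\neq i'$, may overlap only if $h_i$ and $h_{i'}$ are causally disjoint. Composition is by affine rescaling, as for little intervals. For fixed $(h_i)$, this space is a disjoint union of convex sets. They are indexed by the acyclic orientations of the graph of pairs that are not causally disjoint. These orientations are exactly the classes of linear orders above. We obtain a weak equivalence of operads $\mathcal E\to\pi_0\mathcal E=\mathcal O$.

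The loop spaces $\Omega Z(M)$ form an $\mathcal E$-algebra. Given loops in the $Z(M_i)$, reparametrize the $i$-th loop to $I_i$, extend it by $0$, push it forward along $h_i$, and add the results. At each parameter the non-zero summands come from mutually causally disjoint morphisms, so the sum lies in $Z(M)$.

In characteristic zero, a quasi-isomorphism of colored dg operads induces a Quillen equivalence between their categories of algebras \cite{Hinich,BSWh}. The singular chains $C_\bullet(\Omega Z;\bbK)$, placed in non-positive degrees, are therefore quasi-isomorphic to a dg theory $\fC$. It satisfies the homotopy time-slice axiom because $Z$ inverts $W$. We have $H^0\fC\cong\bbK[\pi_1Z]$ as functors. Restricting to the little intervals suboperad shows that $\fC(X)$ is quasi-isomorphic, as a dg algebra, to the chain algebra $\mathcal C$ of the Moore loop space of $Z(X)$.

\emph{The obstruction.} Suppose that $\fC$ is connected by natural quasi-isomorphisms to a dg theory $\fB$ with the strict time-slice axiom. The circle indexed by $\id_{T_j}$ defines $u_j\in\pi_1Z(T_j)$. Choose a cocycle $b_j\in\fB(T_j)$ representing $u_j-1$. By Lemma \ref{lem:pair}, the elements $\fB(f_j)(b_j)$ commute. They define a map of dg algebras $\bbK[x_0,\dots,x_3]\to\fB(X)$.

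We thus obtain a map $R\to\mathcal C$ from a cofibrant resolution $R$ of $\bbK[x_0,\dots,x_3]$ that is concentrated in non-positive degrees. On $H^0$ it sends $x_j$ to $v_j-1$, where $v_j\in\pi_1Z(X)$ is the circle indexed by $f_j$. Augmentations factor through $H^0$, so the map preserves them if $R$ is augmented by $x_j\mapsto0$.

Recall the classical isomorphism of algebras $\mathrm{Ext}_{\mathcal C}(\bbK,\bbK)\cong H^\bullet(Z(X);\bbK)$, see \cite{FHT2}. Our map induces a homomorphism of algebras
\[
H^\bullet(Z(X);\bbK)\longrightarrow\mathrm{Ext}_R(\bbK,\bbK)\cong\Lambda(\xi_0,\dots,\xi_3).
\]
In degree $1$, it is dual to the map on $I/I^2$, where $I$ denotes the augmentation ideal of $H^0$. Let $\vartheta_j\in H^1(Z(X);\bbK)$ be the class of the $f_j$-coordinate. Since $\vartheta_j(v_k)=\delta_{jk}$, it is sent to $\xi_j$.

By Lemma \ref{lem:joint}, $\{f_0,\dots,f_3\}$ is not a face. The projection $Z(X)\to(\bbR/\bbZ)^4$ to these four coordinates therefore lands in the $3$-skeleton. Hence $\vartheta_0\vartheta_1\vartheta_2\vartheta_3=0$, whereas $\xi_0\xi_1\xi_2\xi_3\neq0$. This is a contradiction.
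\end{proof}

In the language of \cite{BCS}, the Quillen adjunction between theories with the homotopy and with the strict time-slice axiom on $\Loc$ is thus not a Quillen equivalence for $m\geq3$. Our quadrilateral needs two space dimensions, and we do not know what happens for $m=2$.

\begin{rem}\label{rem:connected}
Suppose that only connected spacetimes are allowed. Cauchy regions and hulls of connected spacetimes are connected, so the proofs in Sections \ref{sec:criterion}--\ref{sec:strict} apply unchanged. For Theorem \ref{theo:counter}, construct $\fC$ as above and restrict it to connected spacetimes. The hypothetical strict theory $\fB$ is evaluated only on the connected spacetimes appearing in Lemma \ref{lem:pair}, so the contradiction persists.
\end{rem}

\end{document}
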